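\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\kd}{kd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sections on Cotangent Bundles in Classical Types]{Global Sections on Cotangent Bundles of Partial Flag Varieties in Classical Types}
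\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex simple group and $P$ a parabolic subgroup with Levi factor $L$. For a dominant weight $\lambda$, the sections over $T^*(G/P)$ of the bundle attached to $V_L(\lambda)^*$ form a graded $\C[\fg^*]$-module. Grantcharov proved that in type $A$ this module is generated in degree zero. He conjectured the same in all types, provided the Springer map is birational with normal image. For all classical groups and for $G_2$, we classify the parabolics for which generation holds for every dominant $\lambda$. They are those whose intersection with each standard Levi subgroup satisfies the hypothesis of the conjecture. We also show that the conjecture as stated is true in types $A_n$, $B_n$, $D_4$ and $G_2$, and false in every other type.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

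\section{Introduction}

We work over $\C$. Let $G$ be a simple, simply connected group, let $P$ be a standard parabolic subgroup with Levi factor $L$, and let $\mathbf X^+$ be the set of dominant weights. For $\lambda\in\mathbf X^+$, write $\Lc_{T^*(G/P)}(V_L(\lambda)^*)$ for the pullback of $G\times^PV_L(\lambda)^*$ to $T^*(G/P)$. The moment map makes its sections a graded $\C[\fg^*]$-module, with degree-zero part $V_G(\lambda)^*$. Multiplication therefore gives a map
\[
\phi_\lambda:\C[\fg^*]\otimes V_G(\lambda)^*\longrightarrow H^0\bigl(T^*(G/P),\Lc_{T^*(G/P)}(V_L(\lambda)^*)\bigr).
\]
We call $P$ \emph{good} if $\phi_\lambda$ is surjective for every $\lambda\in\mathbf X^+$.

Grantcharov \cite{Grantcharov} proved that every parabolic subgroup of $\mathrm{SL}_n$ is good. He conjectured that, for any $G$, the subgroup $P$ is good as soon as the Springer map $T^*(G/P)\to\overline{\cO}_P$ is birational and the Richardson orbit closure $\overline{\cO}_P$ is normal. This hypothesis is equivalent to the surjectivity of $\phi_0$. We prove a corrected form of the conjecture for all classical groups, and we decide the original form in every type.

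Suppose $\fg=\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$. We say that $P$ has \emph{type} $(n_1,\dots,n_s;r)$ if it is the stabilizer of an isotropic flag whose successive quotients have dimensions $n_1,\dots,n_s$, and $r=\dim V-2\sum n_i$. In the orthogonal case, $(n_1,\dots,n_s,1;0)$ and $(n_1,\dots,n_s;2)$ describe the same subgroup, and the theorem uses the second name.

\begin{thm*}[Theorem \ref{main}]
Let $G$ be of type $A$, $B$, $C$, $D$ or $G_2$. Then $P$ is good if and only if, for every standard Levi subgroup $M\subseteq G$, the Springer map of $T^*(M/(P\cap M))$ is birational with normal image. In the symplectic case, the good proper parabolics are those with $r=0$. In the orthogonal case they are:
\begin{itemize}
\item for $r\geq1$, those with all $n_i\leq r$;
\item for $r=0$, those with $s=1$, those with all $n_i\leq2$, and those of type $(3,2,\dots,2;0)$ or $(4,2,\dots,2;0)$.
\end{itemize}
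\end{thm*}

\begin{thm*}[Theorem \ref{conjecture}]
Grantcharov's conjecture holds for the simple group $G$ if and only if $G$ is of type $A_n$, $B_n$, $D_4$ or $G_2$.
\end{thm*}

The smallest counterexample is the dual tautological bundle over the Grassmannian of isotropic planes in a six-dimensional symplectic space. The hypothesis of the conjecture depends only on the conjugacy class of $L$, but goodness does not. For instance, in type $D_5$ the parabolic $(3,2;0)$ is good and $(2,3;0)$ is not.

For the Borel subgroup, generation is due to Graham \cite{Graham} when $\lambda$ is minuscule and to Broer \cite{Broer93} in general. The type $A$ theorem of \cite{Grantcharov} builds on Kato's compactification of $G\times^B\fu_P$ \cite{Kato}. In the other types, the case $\lambda=0$ belongs to the study of normality of nilpotent orbit closures, for which see \cite{KP,Broer94,Broer98,Sommers03,Sommers05}.

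As in \cite{Grantcharov}, we deduce goodness from Broer's theorem by extending sections from $G\times^B\fu_P$ to $T^*(G/B)$. We use no compactification. Instead we enlarge $P$ by one simple root at a time, and realize each variety as a log canonical center of the previous one by means of an explicit product of minors. Theorems of Ambro--Fujino and Koll\'ar--Kov\'acs then reduce the extension problem to the connectedness of certain fibers. The inequality $n_i\leq r$ is what prevents a quadric from being cut down to two points. The divisors are inspired by the type $A$ Frobenius splitting of Mehta and van der Kallen \cite{MvdK} (see also \cite{Tange}), and we control their singularities through initial terms, as Knutson does for splittings \cite{Knutson}. The orthogonal cases with $r=0$ need a different argument, which uses the Koszul resolutions and rank-one reductions of Broer and Sommers.

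In types $F_4$, $E_6$, $E_7$ and $E_8$, we prove that the condition on Levi subgroups is necessary and we give two families of good parabolics (Proposition \ref{easy}). We do not prove that the condition is sufficient there. Nor do we decide the weaker conjecture in which $\lambda$ is required to be a character of $P$.

\section{Global sections on cotangent bundles of partial flag varieties}

This section contains the classification of good parabolics, Theorem \ref{main}. We first show that goodness passes to Levi subgroups (Lemma \ref{Levi}) and list the basic obstructions (Lemma \ref{bad}). The main step is the extension result, Proposition \ref{step}. Koszul resolutions handle the remaining cases, one of which is postponed to the appendix.

Fix $T\subset B\subset G$, with simple roots $\Pi=\{\alpha_1,\dots,\alpha_n\}$ in Bourbaki's numbering. Let $\fu$ and $\fu_P$ be the nilradicals of the Lie algebras of $B$ and $P$, and let $\Phi_L^+$ be the set of positive roots of $L$. We identify $\fg$ with $\fg^*$. For a $B$-module $\fa$ and a weight $\mu$, let $\cO(\mu)$ be the pullback of $G\times^B\C_{-\mu}$ to $G\times^B\fa$, and put
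\[
H^i(\fa,\mu):=H^i(G\times^B\fa,\cO(\mu)).
\]
We use the same terminology for reductive groups. Surjectivity of $\phi_\lambda$ can be checked on simple factors.

\begin{lem}\label{known}
\leavevmode
\begin{enumerate}
\item If $\mu$ is $L$-dominant, then $H^i(\fu_P,\mu)\simeq H^i(T^*(G/P),\Lc_{T^*(G/P)}(V_L(\mu)^*))$.
\item The subgroup $B$ is good, and $H^i(\fu,\lambda)=0$ for $\lambda\in\mathbf X^+$ and $i>0$.
\item The map $\phi_0$ is surjective if and only if the Springer map is birational with normal image. This property depends only on the conjugacy class of $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the Borel--Weil theorem along the fibers of $G/B\to G/P$, and (2) is \cite[Theorem 2.4, Proposition 2.6]{Broer93}. For (3), the ring $\C[T^*(G/P)]$ is the integral closure of $\C[\overline{\cO}_P]$ in the function field of $T^*(G/P)$. As a $G$-module it is isomorphic to $\C[G/L]$ \cite{McGovern}, so it has finite multiplicities. Thus $\phi_0$ is surjective exactly when $\C[\overline{\cO}_P]\simeq\C[G/L]$ as $G$-modules. Finally, $\cO_P$ depends only on $L$ \cite[Theorem 7.1.3]{CM}.
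\end{proof}

Exponents in a type denote repetition. In type $D$, a type with $r=0$ describes two standard parabolics, which the diagram automorphism exchanges.

\begin{thm}\label{main}
Let $G$ be of type $A$, $B$, $C$, $D$ or $G_2$, and let $P\neq G$ be a standard parabolic subgroup. The following are equivalent.
\begin{enumerate}
\item[(i)] The map $\phi_\lambda$ is surjective for every $\lambda\in\mathbf X^+$.
\item[(ii)] For every standard Levi subgroup $M\subseteq G$, the Springer map of $T^*(M/(P\cap M))$ is birational with normal image.
\item[(iii)] One of the following holds:
\begin{enumerate}
\item[(a)] $G$ is of type $A$;
\item[(b)] $\fg$ is symplectic and $r=0$;
\item[(c)] $\fg$ is orthogonal, $r\geq1$, and all $n_i\leq r$;
\item[(d)] $\fg$ is orthogonal, $r=0$, and either $s=1$ or all $n_i\leq2$;
\item[(e)] $\fg$ is orthogonal and $P$ has type $(3,2^a;0)$ or $(4,2^a;0)$ with $a\geq1$;
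\item[(f)] $G$ is of type $G_2$ and the long simple root is not a root of $L$.
\end{enumerate}
\end{enumerate}
\end{thm}

\subsection{Restriction to Levi subgroups}

\begin{lem}\label{Levi}
Let $G$ be of any type. If $P$ is good, then $P\cap M$ is good in $M$ for every standard Levi subgroup $M$.
\end{lem}

\begin{proof}
Let $Q=MB$ and choose a character $\chi$ of $Q$ with $G\times^Q\C_{-\chi}$ ample. Fix an $M$-dominant weight $\lambda$ and a degree $d$, and consider the map of $Q$-modules
\[
\psi:S^d\fg^*\otimes V_M(\lambda)^*\longrightarrow H^0(Q/B,S^d\fu_P^*\otimes\C_{-\lambda}).
\]
For $l\gg0$, the weight $\lambda+l\chi$ is dominant. The degree $d$ part of $\phi_{\lambda+l\chi}$ is then the map on sections of the bundle map on $G/Q$ attached to $\psi\otimes\C_{-l\chi}$. For $l\gg0$ the target bundle is globally generated, so $\psi$ is surjective.

As a $B\cap M$-module, $\fu_P\cap\mathfrak m$ is a direct summand of $\fu_P$. Hence $\psi$ remains surjective when followed by restriction to $\fu_P\cap\mathfrak m$. This composite factors through the degree $d$ part of the map $\phi_\lambda$ for $M$.
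\end{proof}

In the symplectic and orthogonal cases, put $N=\dim V$ and $k=\sum n_i$, so that $N=2k+r$. Choose a weight basis $e_1,\dots,e_N$ of $V$, adapted to $B$, with $(e_i,e_j)\neq0$ exactly when $i+j=N+1$. Let $\epsilon_i$ be the weight of $e_i$.

\begin{lem}\label{bad}
The map $\phi_0$ is not surjective in the following cases:
\begin{enumerate}
\item $\fg$ is symplectic and $P$ has type $(1;r)$ with $r>0$, or $G$ is of type $G_2$ and $\Phi_L^+$ consists of the long simple root;
\item $\fg$ is orthogonal and $n_i>r\geq1$ for some $i$;
\item $\fg$ is orthogonal and $P$ has type $(5,2^a;0)$ with $a\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Here $G/P$ is $\PP^{r+1}$ or the five-dimensional quadric. Its vector fields form $\mathfrak{sl}_{r+2}$ or $\mathfrak{so}_7$, which is larger than $\fg$.

(2) Let $\widetilde P\subset\mathrm O(V)$ be the stabilizer of the flag, with Levi factor $\widetilde L=\prod\mathrm{GL}_{n_i}\times\mathrm O_r$. Since $r\geq1$, we have $G/P=\mathrm O(V)/\widetilde P$. For a general $\widetilde L$-fixed element $\zeta\in\fg$, the orbit $\widetilde P\cdot\zeta=\zeta+\fu_P$ is isomorphic to $\widetilde P/\widetilde L$. The $\widetilde L$-fixed vector
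\[
e_1\wedge\dots\wedge e_k\wedge e_{N-k+1}\wedge\dots\wedge e_N
\]
therefore gives a $\widetilde P$-equivariant polynomial map $\zeta+\fu_P\to\bigwedge^{2k}V$. Its part of top degree is a nonzero $\widetilde P$-equivariant map $\fu_P\to\bigwedge^{2k}V$.

If $\phi_0$ were surjective, this map would extend to an $\mathrm O(V)$-equivariant map $\fg\to\bigwedge^{2k}V$. By the first fundamental theorem for $\mathrm O(V)$, such a map is a combination, with invariant coefficients, of the maps $x\mapsto x^{a_1}\wedge\dots\wedge x^{a_k}$. Here the $a_j$ are odd and $x^{a_j}\in\fg=\bigwedge^2V$. So its value at $x$ lies in $\bigwedge^{2k}(\im x)$. This space is zero for $x\in\fu_P$, because $\rk x\leq N-n_i<2k$. We have a contradiction.

(3) Take $x$ of Jordan type $(2a+1,2a+1,3,3,1,1)$. The form on the six-dimensional space $\ker x$ has rank two, so $\ker x$ contains exactly two isotropic subspaces $F$ of dimension five. For either one, the operator $y$ induced on $F^\perp/F$ has Jordan type $(2a-1,2a-1,1,1)$. The spaces $\im y^{2a-1-j}$, for $0\leq j<a$, form an isotropic flag with two-dimensional steps, and $y$ vanishes on the remaining four-dimensional orthogonal space. We may complete the flag by an isotropic plane of either family. Hence both choices of $F$ occur in the fiber of the Springer map over $x$. This fiber is disconnected, which is impossible for a proper birational map onto a normal variety.
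\end{proof}

\subsection{Log canonical centers}

We use three results from birational geometry.
\begin{itemize}
\item[(V)] (Ambro--Fujino, \cite[Theorem 6.3]{Fujino}.) Let $g:Y\to S$ be projective, with $Y$ smooth and $S$ projective over an affine variety. Let $\Theta$ be a $\Q$-divisor on $Y$ with simple normal crossing support and coefficients in $[0,1]$. If $A$ is Cartier and $A-(K_Y+\Theta)\sim_\Q g^*H$ with $H$ ample, then $H^i(S,g_*\cO_Y(A))=0$ for $i>0$.
\item[(S)] (Koll\'ar--Kov\'acs, \cite[Theorem 1.5]{KK}.) Let $f:Z\to S$ be a proper surjection of normal varieties with connected fibers. If $(Z,D)$ is log canonical, $D\geq0$, and $K_Z+D\sim_{\Q,f}0$, then the image of every log canonical center is Du Bois, hence seminormal.
\item[(O)] (See \cite{DK}.) In a family of polynomials, the log canonical threshold at the origin is lower semicontinuous.
\end{itemize}

\begin{lem}\label{extension}
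Let $f:Z\to S$ be projective, with $Z$ smooth and $S$ projective over an affine variety. Let $W\subsetneq Z$ be a smooth irreducible closed subvariety, $\Lc$ a line bundle on $S$, and $D\geq0$ a $\Q$-divisor on $Z$. Assume that
\begin{enumerate}
\item $(Z,D)$ is log canonical and $\operatorname{mult}_WD\geq\operatorname{codim}W$;
\item $f^*\Lc-(K_Z+D)\sim_\Q f^*H$ with $H$ ample;
\item the nonempty fibers of $f|_W$ are connected.
\end{enumerate}
Then $H^0(Z,f^*\Lc)\to H^0(W,f^*\Lc)$ is surjective.
\end{lem}

\begin{proof}
By Stein factorization we may assume $f_*\cO_Z=\cO_S$. By (1), the divisor $E$ obtained by blowing up $W$ has discrepancy $-1$. So $W$ is a log canonical center, and $f(W)$ is seminormal by (S). By (3), the finite map $\operatorname{Spec}f_*\cO_W\to f(W)$ is bijective, so it is an isomorphism. Thus the sequence
\[
0\to f_*\mathcal I_W\to\cO_S\to f_*\cO_W\to0
\]
is exact, and it suffices to show $H^1(S,f_*\mathcal I_W\otimes\Lc)=0$.

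Take a log resolution $p:Y\to Z$ on which $E$ appears, and write $K_Y+D_Y=p^*(K_Z+D)$. Let $R$ be the round-up of the negative part of $D_Y$. It is effective and exceptional and does not contain $E$, so $p_*\cO_Y(R-E)=\mathcal I_W$. Now apply (V) to $g=fp$, with $\Theta=D_Y+R-E$ and $A=g^*\Lc+R-E$.
\end{proof}

In the rest of this subsection, either $V$ is symplectic and $r=0$, or $V$ is orthogonal and $r\geq1$. We regard points of $G/B$ as isotropic flags $F_\bullet$.

\begin{lem}\label{connected}
Let $P$ have type $(1^k;r)$, let $Q\supset B$ be parabolic, and let $X$ be a nonempty fiber of $G\times^B\fu_P\to\fg\times G/Q$. Then $X$ is connected. Suppose moreover that $k\geq1$ and that $\Lambda\subset V$ is a subspace, of codimension less than $r$ in the orthogonal case. Then $\{F_\bullet\in X:F_1\subset\Lambda\}$ is connected or empty.
\end{lem}

\begin{proof}
We use induction on $k$, allowing $V$ to have any dimension. If $k=0$, then $X\simeq Q/B$. Let $k\geq1$, and assume that $X$ lies over $(x,eQ)$. Then $x$ is nilpotent, and $X$ consists of the flags in $Q/B$ such that $F_1,\dots,F_k$ are $x$-stable and $xF_k^\perp\subset F_k$. The fibers of the map $X\to\PP(V)$, $F_\bullet\mapsto F_1$, are varieties of the same kind for $F_1^\perp/F_1$, so they are connected. It remains to show that the image $Y$ of this map has connected or empty intersection with $\PP(\Lambda)$.

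Let $U$ be the span of $Qe_1$. Either $Q=G$ and $U=V$, or $U$ is isotropic and $\mathrm{SL}(U)$ is a factor of the derived Levi subgroup of $Q$. If $\dim U\leq k$, the part of a flag of $X$ inside $U$ may be replaced by any $x$-stable flag of $U$. Hence $Y=\PP(U\cap\ker x)$ is a linear space. The same formula holds when $V$ is symplectic and $U=V$.

Now let $V$ be orthogonal and $\dim U>k$. Put $\omega(v,v')=(xv,v')$. This is a skew form, and $xF_k^\perp\subset F_k$ says that $F_k^\perp$ is $\omega$-isotropic. In particular $\rk x\leq2k$. For a line $\ell$, the rank of $\omega|_{\ell^\perp}$ is $\rk x-2$ if $\ell\subset\im x$, and $\rk x$ otherwise. We claim that
\[
Y=\{\ell\subset U\cap\ker x\text{ isotropic}:\rk(\omega|_{\ell^\perp})\leq2k-2\}.
\]
The conditions are necessary, since $F_k^\perp$ has codimension $k-1$ in $F_1^\perp$. Conversely, let $\ell$ satisfy them.

If $U\neq V$, then $U^\perp$ is $\omega$-isotropic, because $X\neq\emptyset$. The rank condition lets us extend $U^\perp$ to an $\omega$-isotropic subspace $F^\perp$ of codimension $k-1$ in $\ell^\perp$. Then $\ell\subset F\subset U$ and $F$ is $x$-stable. Any $x$-stable flag of $F$ beginning with $\ell$ extends to a point of $X$.

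If $U=V$, the operator induced on $\ell^\perp/\ell$ has rank at most $2k-2$. If it is nonzero, choose the next line in the intersection of its kernel and image. This line is isotropic, and the rank drops by two. If it is zero, choose any isotropic line. After $k-1$ such choices the induced operator is zero. This proves the claim.

If $\rk x=2k$, the claim gives $Y=\PP(U\cap\ker x\cap\im x)$. If $\rk x<2k$ and $U\neq V$, it gives $Y=\PP(U\cap\ker x)$. In the remaining case $\dim\ker x\geq r+2$, and $Y\cap\PP(\Lambda)$ is the zero set of a quadratic form on $\PP(\ker x\cap\Lambda)$. This projective space has dimension at least two, so the zero set is connected.
\end{proof}

\begin{prop}\label{step}
Suppose that $P\subset P^+$ are as in one of the following cases.
\begin{enumerate}
\item[(I)] $V$ is orthogonal, $P$ has type $(1^k;r)$ with $k,r\geq1$, and $P^+$ has type $(1^{k-1};r+2)$.
\item[(II)] $P$ has type $(n_1,\dots,n_l,c,1^{z+1};r)$ and $P^+$ has type $(n_1,\dots,n_l,c+1,1^z;r)$. Either $V$ is symplectic and $r=0$, or $V$ is orthogonal and $n_1,\dots,n_l,c+1\leq r$.
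\end{enumerate}
Then $H^0(\fu_P,\lambda)\to H^0(\fu_{P^+},\lambda)$ is surjective for every $\lambda\in\mathbf X^+$.
\end{prop}

\begin{proof}
Put $J=k$ in case (I) and $J=n_1+\dots+n_l+c$ in case (II).

\emph{Step 1: enlarging $V$.} Let $\widehat V\supset V$ have basis $e_i$ for $1-N\leq i\leq2N$. Extend the form so that $e_i$ pairs only with $e_{N+1-i}$, and let $G$ fix the new vectors. Thus $\epsilon_i=0$ unless $1\leq i\leq N$. Put
\[
\widehat F_a=\operatorname{span}\{e_i:i\leq a\},\qquad \pi_a=\sum_{i\leq a}\epsilon_i.
\]
If $P$ has type $(n_1,\dots,n_s;r)$, divide the indices into consecutive blocks of sizes $N,n_1,\dots,n_s,r,n_s,\dots,n_1,N$. Let $\widehat\fu$ be the space of strictly block upper triangular matrices $x=(x_{ij})$ in $\mathfrak{sp}(\widehat V)$ or $\mathfrak{so}(\widehat V)$. Then $\widehat\fu=\fu_P\oplus C$ for a $G$-module $C$. Set
\[
Z=G\times^B\widehat\fu=(G\times^B\fu_P)\times C,\qquad W=(G\times^B\fu_{P^+})\times C.
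\]
It suffices to extend sections of $\cO(\lambda)$ from $W$ to $Z$. In the fiber $\widehat\fu$, the subvariety $W$ is defined by the coordinates
\begin{equation}\label{W}
x_{k,k+h}\ \ (1\leq h\leq r)\ \text{ in (I)},\qquad x_{J+1-h,J+1}\ \ (1\leq h\leq c)\ \text{ in (II)}.
\end{equation}
We write $\mu$ for the class of $\cO(\mu)$. By adjunction, $K_Z\sim-\sum_{\alpha\in\Phi_L^+}\alpha$. A nonzero polynomial $\delta$ on $\widehat\fu$ with $\delta(bx)=\chi(b)\delta(x)$ for $b\in B$ defines a divisor $\dv\delta\sim-\chi$ on $Z$. Singularities of such divisors can be computed in $\widehat\fu$.

\emph{Step 2: the minors.} In the symplectic case let $1\leq h\leq n$ and $e=N$. In the orthogonal case let $1\leq h\leq r$ and $e=k$. Call an integer $a\in[-h,e]$ an \emph{$h$-break} if $a+1$ and $a+h$ lie in the same block. Then $x\widehat F_{a+h}\subset\widehat F_a$ for all $x\in\widehat\fu$. Both $-h$ and $e$ are $h$-breaks. For consecutive $h$-breaks $a<a'$, we obtain a $B$-semi-invariant minor
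\begin{equation}\label{minor}
\det\bigl(x:\widehat F_{a'+h}/\widehat F_{a+h}\longrightarrow\widehat F_{a'}/\widehat F_a\bigr),
\end{equation}
whose diagonal entries are the $x_{i,i+h}$ with $a<i\leq a'$.

If $i$ and $i+h$ lie in the same block, then $i-1$ and $i$ are $h$-breaks, and the corresponding $1\times1$ minor is zero. Discard these minors, and let $\Delta_h$ be the product of the others.

\emph{Step 3: an anticanonical divisor.} The class of $\dv\Delta_h$ is the sum of $\epsilon_{i+h}-\epsilon_i$ over the rows $i$ that were not discarded. The sum over all $-h<i\leq e$ is $\pi_{e+h}-\pi_e$. As $h$ varies, the discarded positions account for each positive root of $\prod\mathrm{GL}_{n_i}$ twice in the symplectic case, and once in the orthogonal case.

In the symplectic case $\pi_{e+h}=\pi_e$, so the divisor
\[
D_0=\tfrac12\sum_h\dv\Delta_h
\]
satisfies $K_Z+D_0\sim_\Q0$.

In the orthogonal case put $m=\lfloor r/2\rfloor$. We have
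\[
\sum_{h=1}^r(\pi_{k+h}-\pi_k)=\sum_{j=1}^m(r+1-2j)\epsilon_{k+j},
\]
while the positive roots of $\mathfrak{so}_r$ sum to $\sum_{j\leq m}(r-2j)\epsilon_{k+j}$. Hence
\[
K_Z+\sum_h\dv\Delta_h\sim\pi_{k+m}-\pi_k.
\]
If $r=1$, take $D_0=\dv\Delta_1$. Otherwise we modify $\Delta_m$. Its last minor has rows $(a,k]$, where $a+m\leq k$. Replace the last $m$ columns $xe_{k+1},\dots,xe_{k+m}$ of this minor by $xv_1,\dots,xv_m$, with $v_i\in\widehat F_{k+r}$. The result depends only on the classes of the $v_i$ in $V_0=\widehat F_{k+r}/\widehat F_k$.

In this way $\Delta_m$ becomes one coordinate of a polynomial map $\kappa:\widehat\fu\to\bigwedge^mV_0^*$. This map has decomposable values and is $B$-equivariant up to a character. Let $\beta$ be the quadratic form on $\bigwedge^mV_0^*$ induced by the form on $V_0$. Then $\beta(\kappa)$ is semi-invariant, and Step 4 will show that it is nonzero. Comparing characters gives
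\[
\tfrac12\dv\beta(\kappa)\sim_\Q\dv\Delta_m-(\pi_{k+m}-\pi_k).
\]
So we again have $K_Z+D_0\sim_\Q0$, where
\[
D_0=\tfrac12\dv\beta(\kappa)+\sum_{h\neq m}\dv\Delta_h.
\]

\emph{Step 4: $(Z,D_0)$ is log canonical.} All our polynomials are homogeneous, so it suffices to check this at $0\in\widehat\fu$. Give $x_{ij}$ the weight $(j-i)^2$. This is compatible with the relations $x_{ij}=\pm x_{N+1-j,N+1-i}$. By strict convexity, the product of the diagonal entries is the unique term of least weight in \eqref{minor}. Thus $\Delta_h$ degenerates to the product of the $x_{i,i+h}$ over its rows.

In the symplectic case, each coordinate occurs at most twice in the product of all these monomials. So $D_0$ is log canonical by (O).

In the orthogonal case, the $x_{ij}$ that occur have $i\leq k$ and $j\leq k+r$, so they are distinct coordinates. By (O), the divisor $\sum_h\dv\Delta_h$ is log canonical. To pass to $D_0$ when $m\geq1$, let $B_0$ be the upper triangular subgroup of $\mathrm{GL}(V_0)$. Let it act linearly on $\widehat\fu$ by column operations on the coordinates $x_{ij}$ with $i\leq k<j\leq k+r$, fixing the other independent coordinates. Each $\Delta_h$ is $B_0$-semi-invariant, and $\kappa$ is $B_0$-equivariant.

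The restrictions of quadratic forms to the cone of decomposable elements of $\bigwedge^mV_0^*$ form an irreducible $\mathrm{GL}(V_0)$-module, in which $\beta$ is nonzero. By Borel's fixed point theorem, the closure of the orbit $B_0[\beta]$ contains the highest weight line. Hence $\beta(\kappa)$ degenerates under $B_0$ to $\Delta_m^2$, while the other divisors stay fixed. By (O), the divisor $D_0$ is log canonical.

\emph{Step 5: $\operatorname{mult}_WD_0\geq\operatorname{codim}W$.} In case (I), the nonzero entries in row $k$ of the last minor of $\Delta_h$ are among the coordinates \eqref{W}. So each of the $r$ polynomials $\Delta_h$ vanishes on $W$.

In case (II), let $h\leq c$. The position $(J+1-h,J+1)$ lies on the diagonal of one of the minors of $\Delta_h$. Every term of that minor contains an entry $x_{ij}$ with $i\geq J+1-h$ and $j\leq J+1$. Such an entry is either zero or one of the coordinates \eqref{W}. So $\Delta_h$ vanishes on $W$. In the symplectic case, the same argument at the mirror position $(N-J,N-J+h)$ gives a second such factor in every term, so $\Delta_h$ vanishes to order at least two.

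In both cases the argument applies to every coordinate of $\kappa$ whenever it applies to $\Delta_m$. Then $\beta(\kappa)$ vanishes to order at least two. The inequality follows.

\emph{Step 6: perturbing the divisor.} Let $1\leq j\leq J$, and let $b$ be the index just before the block containing $j$. Then $b$ is an $h$-break for $h=j-b$. Let $\delta_j$ be the minor \eqref{minor} for this $h$ with $a'=b$. It is not discarded, and its divisor is contained in the support of $D_0$. Its last column is $j$, so it does not vanish on $W$, and
\[
\dv\delta_j\sim\pi_j+(\text{an integral combination of }\pi_1,\dots,\pi_{j-1}).
\]
Choose rational numbers $1\gg t_1\gg\dots\gg t_J>0$, and put $D=D_0-\sum_jt_j\dv\delta_j$. Then $D\geq0$ satisfies condition (1) of Lemma \ref{extension}, and
\[
\lambda-(K_Z+D)\sim_\Q\eta:=\lambda+\sum_{j=1}^Jc_j\pi_j,\qquad\text{with all }c_j>0.
\]
Let $Q\supset B$ be the parabolic for which $\eta$ is ample on $G/Q$, and let $f:Z\to\fg\times C\times G/Q$ be the natural map. Since $\lambda$ and the $\pi_j$ are dominant, they are characters of $Q$. So condition (2) holds, and a point of $G/Q$ determines $F_1,\dots,F_J$.

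\emph{Step 7: the fibers.} In case (I), the condition that $(x,F_\bullet)$ lie in $G\times^B\fu_{P^+}$ involves only $x$ and $F_1,\dots,F_J$. So a nonempty fiber of $f|_W$ is isomorphic to $Q/B$.

In case (II), consider a nonempty fiber, and let $x'$ be the operator induced on $V'=F_J^\perp/F_J$. The fiber consists of the flags of $V'$ that lie in a variety $X$ as in Lemma \ref{connected}, for $x'$ and the type $(1^{z+1};r)$, and that satisfy $xF_{J+1}\subset F_{J-c}$. Since $xF_J\subset F_{J-c}$, the operator $x$ induces a linear map $\ker x'\to F_J/F_{J-c}$. The extra condition says that this map kills $F_{J+1}/F_J$. It therefore has the form $F_{J+1}/F_J\subset\Lambda$, with $\Lambda\subset V'$ of codimension at most $c$. In the orthogonal case $c<r$. So the fiber is connected by Lemma \ref{connected}, and Lemma \ref{extension} completes the proof.
\end{proof}

\subsection{Koszul resolutions}\label{Koszul section}

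Here $G$ is of any type. For a $B$-stable subspace $\fa\subset\fu$, let $\cd(\fa,\mu)$ be the largest $i$ with $H^i(\fa,\mu)\neq0$, or $-\infty$ if there is none. Put $\cd(\mu)=\cd(\fu,\mu)$. For a set of roots $\Psi$, let $\langle\Psi\rangle$ be its sum. The Koszul resolution of $G\times^B\fu_P$ in $G\times^B\fu$ gives
\begin{equation}\label{Koszul}
\cd(\fu_P,\mu)\leq\kd_P(\mu):=\max_{\Psi\subset\Phi_L^+}\bigl(\cd(\mu+\langle\Psi\rangle)-|\Psi|\bigr).
\end{equation}
It also shows that $H^0(\fu,\mu)\to H^0(\fu_P,\mu)$ is surjective if $\cd(\mu+\langle\Psi\rangle)<|\Psi|$ for all $\Psi\neq\emptyset$.

Let $\alpha$ be a simple root with $\langle\mu,\alpha^\vee\rangle=-l<0$. Suppose that $\fa=\fa'\oplus\fg_\alpha$, where $\fa'$ is stable under the minimal parabolic $P_\alpha$. This always holds for $\fa=\fu$. By \cite{Demazure}, we have $H^i(\fa',\mu)\simeq H^{i-1}(\fa',s_\alpha\mu-\alpha)$, and both sides vanish if $l=1$. Combine this with the long exact sequences
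\[
\cdots\to H^i(\fa,\nu+\alpha)\to H^i(\fa,\nu)\to H^i(\fa',\nu)\to\cdots
\]
for $\nu=\mu$ and $\nu=s_\alpha\mu-\alpha$. We obtain
\begin{equation}\label{move}
\cd(\fa,\mu)\leq\max\{\cd(\fa,\mu+\alpha),\ \cd(\fa,s_\alpha\mu),\ 1+\cd(\fa,s_\alpha\mu-\alpha)\},
\end{equation}
where the last term is omitted if $l=1$.

Let $q$ be the Weyl-invariant quadratic form with value $1$ on short roots. In the simply laced case, all roots count as short.

\begin{lem}\label{straighten}
Let $\Sigma\subset\Pi$, and let $\xi$ be a $\Sigma$-dominant real weight. For every weight $\mu$, there is a $\Sigma$-dominant weight $\mu'\in\mu+\mathbf Z_{\geq0}\Sigma$ with
\[
\cd(\mu)-q(\mu-\xi)\leq\cd(\mu')-q(\mu'-\xi).
\]
Moreover, $\mu'$ lies in the convex hull of the orbit of $\mu$ under the Weyl group of $\Sigma$.
\end{lem}

\begin{proof}
Suppose $\alpha\in\Sigma$ and $\langle\mu,\alpha^\vee\rangle=-l<0$. For $0<j\leq l$ we have
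\[
q(\mu+j\alpha-\xi)\leq q(\mu-\xi)-j(l-j).
\]
So \eqref{move} gives the desired inequality for one of the weights $\mu+j\alpha$. Repeat this step. The height increases and the weights stay in the convex hull, so the process stops.
\end{proof}

Take $\Sigma=\Pi$ and use Lemma \ref{known}(2). For a dominant real weight $\xi$, a weight $\lambda\in\mathbf X^+$, and a nonzero sum of positive roots $\gamma$, we get
\begin{equation}\label{norm}
\cd(\mu)\leq q(\mu-\xi),\qquad\cd(\lambda+\gamma)\leq q(\gamma)-1.
\end{equation}
The second bound holds because $\mu'-\lambda$ is then a nonzero element of the root lattice.

For $\lambda=0$, the first case of the next proposition is a theorem of Broer \cite{Broer94}, whose method we follow.

\begin{prop}\label{easy}
Let $G$ be of any type. Then $P$ is good if $\Phi_L^+$ consists of pairwise orthogonal short simple roots, or if $\fu_P$ is abelian.
\end{prop}

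\begin{proof}
In the first case $q(\langle\Psi\rangle)=|\Psi|$. So $\cd(\lambda+\langle\Psi\rangle)<|\Psi|$ for $\Psi\neq\emptyset$, by \eqref{norm}.

In the second case, the unipotent radical $U_P$ acts trivially on the $L$-submodule $S^d\fu_P\otimes V_L(\lambda)$ of $S^d\fg\otimes V_G(\lambda)$. This submodule is therefore $E^{U_P}$ for some $G$-submodule $E$. By Borel--Weil, the degree $d$ part of $\phi_\lambda$ is dual to the inclusion of $E$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{Levi} and \ref{known}(3) show that (i) implies (ii).

Suppose (iii) fails. We find a standard Levi subgroup for which $\phi_0$ is not surjective. In type $G_2$, and in the orthogonal case with $r\geq1$, Lemma \ref{bad} applies to $G$ itself. In the other cases, deleting initial nodes of the Dynkin diagram produces every type $(c,n_{i+1},\dots,n_s;r)$ with $1\leq c\leq n_i$. In the symplectic case we reach $(1;r)$, and Lemma \ref{bad}(1) applies.

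In the orthogonal case with $r=0$, we have $s\geq2$ and some $n_i\geq3$. Suppose first that $P$ has type $(n_1,2^a;0)$. Then $n_1\geq5$, and we reach the type in Lemma \ref{bad}(3). Otherwise we reach a type with one block of size $1$ and another of size at least $3$. Moving the block of size $1$ to the end gives a conjugate Levi subgroup with $r=2$. So Lemmas \ref{known}(3) and \ref{bad}(2) apply. Thus (ii) implies (iii).

Finally, assume (iii). In cases (b) and (c), start from $B$, which is good. Apply Proposition \ref{step}(I) until the type is $(1^k;r)$. Then apply Proposition \ref{step}(II) to build the blocks from left to right. Each restriction map is surjective, so $P$ is good.

Case (a) is Grantcharov's theorem. It also follows from (b) and Lemma \ref{Levi}, applied to $\mathrm{GL}_n\subset\mathrm{Sp}_{2n}$. Cases (d) and (f) follow from Proposition \ref{easy}. In case (e), the type $(4,2^a;0)$ is good by Proposition \ref{sporadic}, and Lemma \ref{Levi} then gives $(3,2^a;0)$.
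\end{proof}

\section{Grantcharov's conjecture}

\begin{thm}\label{conjecture}
Let $G$ be simple. If $G$ is of type $A_n$, $B_n$, $D_4$ or $G_2$, then every parabolic whose Springer map is birational with normal image is good. In types $C_n$ $(n\geq3)$, $D_n$ $(n\geq5)$, $F_4$, $E_6$, $E_7$ and $E_8$, some such parabolic is not good.
\end{thm}

\begin{proof}
In type $A$ every parabolic is good. In types $B_n$ and $G_2$, Lemma \ref{bad} applies to every proper parabolic not listed in Theorem \ref{main}. In type $D_4$, the unlisted types are $(3;2)$ and $(1,3;0)$. For these $\phi_0$ is not surjective, by Lemmas \ref{bad}(2) and \ref{known}(3). This proves the first assertion.

\emph{Type $C_n$, $n\geq3$.} Take $P$ of type $(n-1;2)$. A Richardson element $x$ has Jordan type $(3,3,2^{n-3})$ \cite[\S7.3]{CM}. The isotropic subspace $F$ of dimension $n-1$ must then be $\ker x$, so the Springer map is birational. By \cite[Theorem 16.2]{KP}, a symplectic orbit closure is normal unless it has a minimal degeneration of type $e$. Such a degeneration requires at least four odd parts, so $\overline{\cO}_P$ is normal.

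By Theorem \ref{main}, $P$ is not good. In fact $\phi_{\varpi_{n-2}}$ already fails in degree one. Indeed, the projection $\fu_P\to F\otimes F^\perp/F$ gives a nonzero $P$-equivariant map
\[
\fu_P\otimes{\textstyle\bigwedge^{n-2}}F\longrightarrow{\textstyle\bigwedge^{n-1}}F\otimes F^\perp/F\subset V_G(\varpi_n).
\]
So $V_G(\varpi_n)$ occurs in degree one of the target. It does not occur in $S^2V\otimes V_G(\varpi_{n-2})$, because its only copy in $V^{\otimes n}$ is alternating.

\emph{Type $D_n$, $n\geq5$.} Take $P$ of type $(2^a,3;0)$ or $(2^a,4;0)$ with $a\geq1$. It is not good. Its Levi factor is conjugate to that of a good parabolic from case (e), so $\phi_0$ is surjective.

\emph{Exceptional types.} Choose $P$ as follows. The facts about orbits used below are in \cite[Chapter 13]{Carter}.
\[
\begin{array}{c|c|c|c}
G&\text{simple roots of }L&\text{type of }L&\cO_P\\\hline
F_4&2,4&A_1+\widetilde A_1&F_4(a_2)\\
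E_6&2,4,6&A_2+A_1&D_5(a_1)\\
E_7&1,2,4,6&A_2+2A_1&E_7(a_4)\\
E_8&1,2,4,6,8&A_2+3A_1&E_8(a_5)
\end{array}
\]
In $F_4$, the nodes $2,3$ give the symplectic type $(1;2)$. In $E_n$, the nodes $2,3,4,5$ give the orthogonal type $(3;2)$. So $P$ is not good, by Lemmas \ref{Levi} and \ref{bad}. It remains to show that $\phi_0$ is surjective.

The first two orbit closures are normal \cite{Broer98,Sommers03}. The orbit $F_4(a_2)$ is even, and its Jacobson--Morozov parabolic has Levi factor conjugate to $L$. The orbit $D_5(a_1)$ has connected centralizer in the adjoint group. So $\phi_0$ is surjective in both cases, by Lemma \ref{known}(3).

For $E_7$ and $E_8$ we argue directly; the normality of $\overline{E_8(a_5)}$ is also noted in \cite{FJLS}. Consider the $G$-equivariant $\C[\fg]$-modules generated by copies of the adjoint representation. This class is closed under quotients and extensions. Put $\cd'=\cd-1$ if the top cohomology module is in this class, and $\cd'=\cd$ otherwise. In an exact triangle, the value of $\cd'$ on the middle term is at most the maximum of its values on the outer terms. Hence \eqref{move}, Lemma \ref{straighten} and the Koszul estimates hold for $\cd'$.

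By Lemma \ref{known}(2), the highest root has $\cd'=-1$. Every other nonzero dominant element of the root lattice has $q\geq2$. Also $q(\langle\Psi\rangle)\leq|\Psi|+1$ for all $\Psi\subset\Phi_L^+$. Therefore
\[
\cd'(\langle\Psi\rangle)\leq q(\langle\Psi\rangle)-2\leq|\Psi|-1\qquad(\Psi\neq\emptyset).
\]
So the ideal sheaf $\mathcal I$ of $G\times^B\fu_P$ in $G\times^B\fu$ has $\cd'\leq0$. Thus $\operatorname{coker}\phi_0=H^1(\mathcal I)$ is generated by copies of $\fg$. The multiplicity of $\fg$ in $\C[G/L]$ is the dimension of the center of $L$, which is $3$. It is therefore enough to find three invariants of different degrees whose differentials do not vanish identically at the points of $\overline{\cO}_P$.

Take $f_d=\tr(\operatorname{ad}x)^d$, with $d=2,6,8$ for $E_7$ and $d=2,8,12$ for $E_8$. The case $d=2$ is clear. The closure $\overline{\cO}_P$ contains the regular nilpotent orbit of a standard subalgebra $\mathfrak{so}_{2m}$, where $m=5$ or $7$ respectively. As an $\mathfrak{so}_{2m}$-module, $\fg$ is the sum of $\mathfrak{so}_{2m}$, two vector representations, trivial representations, and copies of the full spin representation of total dimension $\sigma=64$ or $128$. The spin character is $\prod2\cosh(\epsilon_i/2)$. Hence, modulo products of invariants of positive degree,
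\[
f_d|_{\mathfrak{so}_{2m}}\equiv\Bigl(2m-2^{d-1}+2+\frac{\sigma(2^d-1)B_d}{2d}\Bigr)\tr(x^d),
\]
where $B_d$ is the Bernoulli number. The coefficient is $-12$ for $(m,d)=(5,6)$. It is negative for $d=8,12$, since then $B_d<0$. Finally $d\leq2m-2$, so $\tr(x^d)$ has nonzero differential at a regular nilpotent element. The products have zero differential there, which completes the proof.
\end{proof}

\appendix
\section{The parabolic of type \texorpdfstring{$(4,2,\dots,2;0)$}{(4,2,...,2;0)}}

This appendix supplies the last case of Theorem \ref{main}.

\begin{prop}\label{sporadic}
Let $G=\mathrm{Spin}_{2n}$, where $n=2a+4$ and $a\geq1$. The parabolic $P$ of type $(4,2^a;0)$ is good.
\end{prop}

The normality of $\overline{\cO}_P$ is due to Sommers \cite{Sommers05}. The first assertion of the next lemma is a case of his theorem in \cite{Sommers09}.

\begin{lem}\label{flop}
Let $R$ be a standard parabolic whose Levi factor has a component of type $A_l$, with $l\geq2$. Number its simple roots $\beta_1,\dots,\beta_l$ from either end, and put $\theta=\sum\beta_i$. Let $\fn_i$ be the sum of $\fu_R$ and the positive root spaces of this component that involve $\beta_i$. Suppose that $\langle\mu,\beta_1^\vee\rangle=-d$ and $\langle\mu,\beta_i^\vee\rangle=0$ for $i>1$.
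\begin{enumerate}
\item If $0\leq d\leq l$, then $H^*(\fn_1,\mu)\simeq H^*(\fn_l,\mu+d\theta)$.
\item If $l=2$ and $d=3$, then
\[
\cd(\fn_1,\mu)\leq\max\{\cd(\fn_2,\mu+3\theta),\ 2+\cd(\fu_R,\mu+2\beta_1+\beta_2)\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Remove the roots $\gamma_j=\beta_1+\dots+\beta_j$ from $\fn_1$, for $j=1,\dots,l-1$ in turn. Just before $\gamma_j$ is removed, the space is $P_{\beta_{j+1}}$-stable, and $\langle\mu+\gamma_j,\beta_{j+1}^\vee\rangle=-1$. So the cohomology does not change, and $H^*(\fn_1,\mu)\simeq H^*(\fu_R+\fg_\theta,\mu)$. Symmetrically, $H^*(\fn_l,\mu+d\theta)\simeq H^*(\fu_R+\fg_\theta,\mu+d\theta)$.

The two right-hand sides are linked by long exact sequences whose third terms are $H^*(\fu_R,\mu+j\theta)$, for $0\leq j<d$. Apply Bott's theorem for $A_l$. In case (1) all these terms vanish. In case (2) only $j=0$ and $j=1$ contribute. They give $H^*(\fu_R,\mu+2\beta_1+\beta_2)$, with degrees raised by $2$ and $1$ respectively.
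\end{proof}

We write weights in the coordinates $\epsilon_1,\dots,\epsilon_n$, so $q$ is half the sum of squares. All types below are compositions of $n$, and we omit $r=0$. In these coordinates, Lemma \ref{flop}(1) interchanges a block of size one with an adjacent block on which the weight is constant, together with their entries. The diagram automorphism changes the sign of the last coordinate.

Let $R$ be a standard parabolic, and let $\xi$ be a dominant real weight such that $\mu-\xi$ is orthogonal to the Levi roots of $R$. Then \eqref{norm} gives
\begin{equation}\label{kd}
\kd_R(\mu)\leq
\begin{cases}
q(\mu-\xi)&\text{if all blocks have size at most }2,\\
q(\mu-\xi)+1&\text{if one has size }3\text{ and the rest at most }2.
\end{cases}
\end{equation}
In both cases, the second bound in \eqref{norm} gives $\kd_R(\mu)\leq0$ for dominant $\mu$.

\begin{proof}[Proof of Proposition \ref{sporadic}]
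\emph{Reduction to a list of inequalities.} Let $P'$ have type $(2,2,2^a)$ and Levi factor $L'$. It is good by Proposition \ref{easy}. Use the Koszul resolution of $G\times^{P'}\fu_P$ in $T^*(G/P')$. It suffices to show that $\cd(\fu_{P'},\mu)<j$ whenever $j\geq1$ and
\[
V_{L'}(\mu)\subset V_{L'}(\lambda)\otimes{\textstyle\bigwedge^j}(\fu_{P'}/\fu_P).
\]
Such a weight is $L'$-dominant and has the form
\[
\mu=\lambda+(\rho_1,\rho_2,-\zeta_1,-\zeta_2,0,\dots,0),
\]
where the $\rho_i$ and $\zeta_i$ are the row and column sums of a $2\times2$ matrix with $j$ ones and $4-j$ zeros. Put
\[
b=\lambda_5\geq0,\qquad t=\mu_2-b,\qquad u=\mu_3-b,\qquad d=b-\mu_4.
\]
If $d\leq0$, then $\mu$ is dominant and we are done. Otherwise
\[
d\in\{1,2\},\qquad u\geq-d,\qquad j\geq d+\max(0,-u),\qquad t\geq\max(0,u)+\rho_2.
\]
Moreover $\rho_2\geq1$ if $d=2$, and $\rho_2=2$ if $u=-2$.

Let $P''$ have type $(2,1,1,2^a)$, and set
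\[
c(y,z)=\cd\bigl(\fu_{P''},(\mu_1,\mu_2,b+y,b+z,\lambda_5,\dots,\lambda_n)\bigr).
\]
Then $\cd(\fu_{P'},\mu)\leq\max\{c(u,-d),\,c(u+1,-d-1)-1\}$. So we need the following bounds.
\[
\begin{array}{l|l|l|l}
d=1,\ u\geq0&t\geq u&c(u,-1)\leq0&c(u+1,-2)\leq1\ (*)\\
d=1,\ u=-1&t\geq0&c(-1,-1)\leq1&c(0,-2)\leq2\\
d=2,\ u\geq0&t\geq u+1&c(u,-2)\leq1\ (*)&c(u+1,-3)\leq2\ (*)\\
d=2,\ u=-1&t\geq1&c(-1,-2)\leq2&c(0,-3)\leq3\ (*)\\
d=2,\ u=-2&t\geq2&c(-2,-2)\leq3\ (*)&c(-1,-3)\leq4\ (*)
\end{array}
\]
Let $\bar y$ be the point of $[0,t]$ nearest to $y$. Taking $\xi=(\mu_1,\mu_2,b+\bar y,b,\lambda_5,\dots,\lambda_n)$ in \eqref{kd} gives
\begin{equation}\label{plain}
c(y,z)\leq\tfrac12(y-\bar y)^2+\tfrac12z^2.
\end{equation}
Since bounds on $c$ may be rounded down, this proves the unstarred inequalities.

\emph{The case $b>0$.} All starred inequalities follow from
\begin{equation}\label{improved}
c(y,-v)\leq\tfrac12(y-\bar y)^2+\omega_v\quad(v=2,3),\qquad\omega_2=\tfrac54,\quad\omega_3=\tfrac52.
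\end{equation}
To prove this, consider one term $\Psi$ of \eqref{Koszul} for $P''$. Let $\varepsilon=1$ if $\alpha_1\in\Psi$, and $\varepsilon=0$ otherwise. Apply Lemma \ref{straighten} with $\Sigma=\{\alpha_5,\dots,\alpha_n\}$ and $\xi=\lambda$. It replaces the last $2a$ coordinates by a $\Sigma$-dominant sequence $\nu$ whose entries have absolute value at most $b+1$. If $p$ of them have absolute value $b+1$, then $q(\nu-(\lambda_5,\dots,\lambda_n))\geq p/2$. It is therefore enough to show
\begin{equation}\label{particle}
\cd(\mu_1+\varepsilon,\mu_2-\varepsilon,b+y,b-v,\nu)\leq\varepsilon+\tfrac12(y-\bar y)^2+\tfrac p2+\omega_v.
\end{equation}
By the diagram automorphism, we may assume that all entries of $\nu$ are nonnegative.

We apply \eqref{move} repeatedly, saying that its last alternative has \emph{cost} one. We then finish with \eqref{norm}, for a dominant $\xi$ that begins with $(\mu_1,\mu_2,b+\bar y)$. The first three coordinates contribute exactly $\varepsilon+\frac12(y-\bar y)^2$.

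First move the entry $b-v$ to the right through the $p$ entries $b+1$. At each step, either the two entries are interchanged, or they become $b$ and $b-v+1$ in some order, at cost at most one. In the latter event, stop. Let $\xi$ equal $b$ in positions $4,\dots,p+4$ and agree with the weight afterwards. The cost plus the contribution of the positions after the third is at most
\[
1+\tfrac12(p-1)+\tfrac12(v-1)^2\leq\tfrac p2+\omega_v.
\]

Otherwise $b-v$ passes all $p$ entries. Now apply \eqref{move} inside the segment formed by $b-v$ and the entries of $\nu$ equal to $b$, until that segment is weakly decreasing. It then consists of entries $b$ followed by $b-\tau_1,\dots,b-\tau_l$, where $\tau_i\geq1$ and $\sum\tau_i=v$. As $v\leq3$, no step decreases the number of entries below $b$, and each step of cost one increases it. So the total cost is at most $l-1$.

After the third position, let $\xi$ equal $b$ before these $l$ entries, equal $b-1$ at them, and agree with the weight afterwards. The cost plus the contribution is at most
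\[
\tfrac p2+l-1+\tfrac12\sum(\tau_i-1)^2\leq\tfrac p2+v-1\leq\tfrac p2+\omega_v.
\]
This $\xi$ is dominant unless $b=\frac12$ and $l\geq2$. In that event the $l$ entries are the last ones, and we use $0$ in place of $b-1$. The quantity $l-1+\frac12\sum(\tau_i-\frac12)^2$ equals $\frac54$, $\frac94$ and $\frac{19}8$ for $\tau=(1,1)$, $(1,2)$ and $(1,1,1)$. In each case it is at most $\omega_v$. This proves \eqref{particle}, and hence \eqref{improved}.

\emph{The case $b=0$.} Now $\lambda_5=\dots=\lambda_n=0$. By Lemma \ref{flop}(1), an entry $-2$ in the fourth position can be moved to the right through all $a$ blocks of size two. The resulting parabolic is stable under the diagram automorphism, which changes this entry to $2$. Moving it back gives
\[
c(y,-2)=c(y,2).
\]

Do the same with an entry $-3$, using Lemma \ref{flop}(2). Each step produces an extra term with a block of size three, on which the weight is constantly $-1$ or constantly $1$. In such a term, split the remaining $a-1$ blocks of size two after the third position by the Koszul resolution. Each becomes two blocks of size one, with entries $(0,0)$ or $(1,-1)$.

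By Lemma \ref{flop}(1), the block $(-1,-1,-1)$ moves to the right through all these entries. Once it is last, the same lemma for $D_3=A_3$, with $d=2$, followed by the diagram automorphism, changes it to $(1,1,1)$. The block $(1,1,1)$ moves to the left in the same way. Hence
\[
c(y,-3)\leq\max\{c(y,3),\,2+c'(y)\},\qquad c'(y):=\kd_R(\mu_1,\mu_2,y,1,1,1,0,\dots,0),
\]
where $R$ has type $(2,1,3,2^{a-1})$.

We now apply \eqref{kd} to the starred inequalities, omitting final zeros from $\xi$. Note that $\mu_2=t$.
\begin{itemize}
\item First row: $\xi=(\mu_1+1,\mu_2+1,u+1,1)$ gives $c(u+1,2)\leq1$.
\item Third row: $\xi=(\mu_1,\mu_2,u+1,1)$ gives $c(u,2)\leq1$ and $c(u+1,3)\leq2$. Also $c'(u+1)\leq0$, since the weight is dominant.
\item Fourth row: $\xi=(\mu_1,\mu_2,1,1)$ gives $c(0,3)\leq2$, and $\xi=(\mu_1,\mu_2,1,1,1,1)$ gives $c'(0)\leq1$.
\item Fifth row: $\xi=(\mu_1,\mu_2,1,1)$ gives $c(-1,3)\leq4$, and $\xi=(\mu_1,\mu_2,\frac12,\frac12,\frac12,\frac12)$ gives $c'(-1)\leq2$.
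\end{itemize}
Only $c(-2,-2)$ remains. Apply \eqref{move} to $\fu_{P''}=\fu_{P'}\oplus\fg_{\alpha_3}$, and then use \eqref{plain} with $t\geq2$:
\[
c(-2,-2)=c(-2,2)\leq\max\{c(-1,1),\,c(2,-2),\,1+c(1,-1)\}\leq2.\qedhere
\]
\end{proof}

\end{document}
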